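\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Aut}{Aut}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{topic}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\large On chains of roots in Eisenstein lattices}
\par\vspace{.5cm}
\noindent{\small
Abstract: We give a short proof that there are exactly four indecomposable root
lattices over $\cE=\ZZ[e^{2\pi i/3}]$. A chain of roots that does not generate such a
lattice can always be lengthened: one translates a further root by a combination of
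the chain, and a single inequality shows that the result is again a root. A fifth
member of a chain is always a combination of the first four, so the process stops.
The argument is the same in every rank. It needs no analysis of diagrams, no
coordinate models and no information about dual lattices or automorphism groups.
\par\medskip
\noindent{\it Keywords: Eisenstein lattice, root lattice, unitary reflection group, Weyl vector.}\\
{\it Mathematics subject classification:} 11H56, 20F55, 51F15.
}

\section{Introduction}

\begin{topic}{\bf Background on Eisenstein root lattices:}
Allcock \cite[Theorem 3]{A} proved that there are only four indecomposable Eisenstein
root lattices. Their real forms are $A_2$, $D_4$, $E_6$ and $E_8$. He used this to
classify the Eisenstein Niemeier lattices, in the course of his work on the $Y_{555}$
complex reflection group.

Allcock's proof adjoins one root at a time to a sublattice $L$ and considers the
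projection of the new root to the span of $L$. It rests on facts that are established
separately for the four lattices, from coordinate models. For the first three, he
lists the vectors of norm at most $3$ in $\sqrt{-3}\,L'\setminus L$, where $L'$ is the
dual lattice, and shows that $\Aut(L)$ permutes them transitively. For the fourth, he
uses the tetracode to show that $L=\sqrt{-3}\,L'$.

Basak \cite[Theorem 2.4]{B} gave a second proof, modeled on the classification of
Dynkin diagrams. He excludes seven affine diagrams, examines the eighteen labeled
circuits of length $3$, $4$ and $5$, and then goes through the diagrams with up to five
vertices.
\end{topic}

\begin{topic}{\bf Summary of results:}
In section \ref{s-roots} we prove the classification (theorem \ref{t-main}) directly
from the definitions. The plan of adjoining a root and projecting it is Allcock's.
The difference is that we do not identify the projection or move it by an
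automorphism. We replace the new root $r$ by another element of the coset $r+L$,
chosen to have the inner products that we want, and only afterwards ask for its norm.
The norm turns out to be less than $5$. Since norms are multiples of $3$, we have a
root. This one step (lemma \ref{l-extend}) replaces both the lattice-by-lattice
computations of \cite{A} and the case analysis of \cite{B}.

The only other computation is a five-term recurrence (lemma \ref{l-y}). It expresses
the known fact that the form on a chain is definite up to length four and degenerates
at length five; see \cite[section 2]{H}. In the language of \cite{B}, it is the
balanced numbering of the path with five vertices.

Section \ref{s-weyl} is independent of the rest. There we note that the existence of
Weyl vectors \cite[Theorem 3.5]{B} also has a very short proof, by an argument of Bang
\cite{Bang}. The appendix identifies the real forms of the four lattices.
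\end{topic}

\begin{topic}{\bf Lattices and notations:}
Let $\omega=e^{2\pi i/3}$, $\cE=\ZZ[\omega]$ and $\theta=\omega-\bar\omega=\sqrt{-3}$.
Thus $\bar\theta=-\theta$ and $\theta^2=-3$. An {\it $\cE$--lattice} is a free
$\cE$--module of finite rank carrying an $\cE$--valued hermitian form $\ip{\;}{\;}$,
which we take to be linear in the second variable. We call $\abs{x}^2=\ip{x}{x}$ the
{\it norm} of $x$. We write $\CC L$ for the complex span of a lattice $L$.
\end{topic}

\section{The Eisenstein root lattices}
\label{s-roots}

\begin{definition}
Let $K$ be a positive definite $\cE$--lattice in which all inner products lie in
$\theta\cE$. A {\it root} of $K$ is a vector of norm $3$. If the roots generate $K$,
then $K$ is an {\it Eisenstein root lattice}. It is {\it indecomposable} if it is
non-zero and is not the orthogonal direct sum of two non-zero root lattices.
\end{definition}

\begin{remark}
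\label{r-facts}
We shall use two elementary facts.
\begin{enumerate}
\item Every norm in $K$ is a multiple of $3$, since it is a rational integer divisible
by $\theta$.
\item Every complex number lies within distance $1/\sqrt3$ of $\cE$, since $\cE$ is the
vertex set of a tiling of $\CC$ by equilateral triangles of side $1$.
\end{enumerate}
\end{remark}

\begin{definition}
A sequence of vectors $x_1,\dots,x_k$ in a hermitian space is a {\it chain} if
\begin{equation*}
\abs{x_i}^2=3,\qquad \ip{x_i}{x_{i+1}}=\theta,\qquad
\ip{x_i}{x_j}=0\ \text{ for } j>i+1.
\end{equation*}
Let $E_{2k}^{\cE}$ be the $\cE$--lattice that has a chain of length $k$ as a basis.
(The basis used in \cite{B} is $\omega x_1,\omega^2x_2,\dots,\omega^kx_k$, whose
consecutive inner products are $\omega\theta=\bar\omega-1$.)
\end{definition}

\begin{theorem}[\cite{A}, \cite{B}]
\label{t-main}
Up to isometry, the indecomposable Eisenstein root lattices are exactly
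$E_2^{\cE}$, $E_4^{\cE}$, $E_6^{\cE}$ and $E_8^{\cE}$.
\end{theorem}

We begin by orthogonalizing a chain. The numbers
\begin{equation*}
(n_0,n_1,\dots,n_6)=(0,\ 1,\ \theta,\ -2,\ -\theta,\ 1,\ 0)
\end{equation*}
satisfy $n_{j+1}=\theta n_j+n_{j-1}$ for $1\le j\le5$.

\begin{lemma}
\label{l-y}
Let $x_1,\dots,x_k$ be a chain with $1\le k\le5$, and let $y_k=n_1x_1+\dots+n_kx_k$.

(a) The vector $y_k$ is orthogonal to $x_1,\dots,x_{k-1}$, and
$\ip{x_k}{y_k}=-\theta n_{k+1}$.

(b) For $k=1,2,3,4,5$ the norm of $y_k$ is $3,6,6,3,0$ respectively.

(c) If $k\le4$, then the $x_i$ are linearly independent, their complex span is positive
definite, and $y_1,\dots,y_k$ is an orthogonal basis of it.
\end{lemma}

\begin{proof}
For $j<k$ we have
\begin{equation*}
\ip{x_j}{y_k}=-\theta n_{j-1}+3n_j+\theta n_{j+1}
=\theta\,(n_{j+1}-\theta n_j-n_{j-1})=0.
\end{equation*}
For $j=k$ the term $\theta n_{j+1}$ is missing, which gives (a). Hence
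$\abs{y_k}^2=\bar n_k\ip{x_k}{y_k}=-\theta\,\bar n_kn_{k+1}$, which gives (b). If
$k\le4$, then $y_1,\dots,y_k$ are $k$ mutually orthogonal vectors of positive norm in
the span of $x_1,\dots,x_k$, which gives (c).
\end{proof}

\begin{lemma}
\label{l-extend}
Let $K$ be an indecomposable Eisenstein root lattice. Let $L$ be the sublattice
generated by a chain $x_1,\dots,x_k$ in $K$, where $1\le k\le4$. If $L\ne K$, then
there is a vector $x_{k+1}\in K\setminus L$ such that $x_1,\dots,x_{k+1}$ is a chain.
\end{lemma}

\begin{proof}
Some root $r\in K\setminus L$ is not orthogonal to $L$. Otherwise $K$ would be the
orthogonal sum of $L$ and the lattice generated by the roots outside $L$. Let $t$ be
the component of $r$ orthogonal to $\CC L$. Then $\abs{t}^2<3$.

Start with $s=r$, and for $j=1,\dots,k-1$ in turn, subtract
$\theta^{-1}\ip{x_j}{s}\,x_{j+1}\in L$ from $s$. The $j$-th step makes $s$ orthogonal to
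$x_j$ and does not change $\ip{x_i}{s}$ for $i<j$. We obtain a vector $s\in r+L$
orthogonal to $x_1,\dots,x_{k-1}$, hence to $y_1,\dots,y_{k-1}$. By lemma
\ref{l-y}(c),
\begin{equation*}
s=t+c\,y_k\qquad\text{for some } c\in\CC.
\end{equation*}
Subtracting an $\cE$--multiple of $y_k$ preserves these properties of $s$. So by
\ref{r-facts}(2) we may assume that $\abs{c}^2\le 1/3$. Now $s\notin L$, so $s\ne0$, and
\begin{equation}
\label{e-key}
0<\abs{s}^2=\abs{t}^2+\abs{c}^2\abs{y_k}^2<3+\tfrac13\cdot6=5.
\end{equation}
By \ref{r-facts}(1), $\abs{s}^2=3$. Since $\abs{t}^2<3$, it follows that $c\ne0$.

Finally, write $\ip{x_k}{s}=\theta u$ with $u\in\cE$. Lemma \ref{l-y}(a) gives
$u=-c\,n_{k+1}$. Since $0<\abs{n_{k+1}}\le2$, we have $0<\abs{u}^2\le4/3$. So
$\abs{u}^2=1$, that is, $u$ is a unit. Take $x_{k+1}=u^{-1}s$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t-main}]
Let $K$ be an indecomposable Eisenstein root lattice. Choose a root $x_1$ and apply
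lemma \ref{l-extend} repeatedly. Suppose it could be applied four times. Then we would
have a chain $x_1,\dots,x_5$ with $x_5\notin\cE x_1+\dots+\cE x_4$. But $y_5=y_4+x_5$
has norm $0$, so $x_5=-y_4$, a contradiction. Thus $K$ is generated by a chain of
length $k\le4$, and $K\simeq E_{2k}^{\cE}$ by lemma \ref{l-y}(c).

Conversely, let $1\le k\le4$. The lattice $E_{2k}^{\cE}$ is positive definite by lemma
\ref{l-y}(c). It is generated by vectors of norm $3$, and its inner products lie in
$\theta\cE$. In any orthogonal decomposition, each root lies in one summand, by
\ref{r-facts}(1). Consecutive members of the chain are not orthogonal, so the whole
chain lies in the same summand. Hence $E_{2k}^{\cE}$ is indecomposable. The four
lattices have different ranks, so no two are isometric.
\end{proof}

\begin{remark}
We end the section with two comments on the proof.
\begin{enumerate}
\item The root $r$ is allowed to lie in $\CC L$. In that case $t=0$, and the proof of
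lemma \ref{l-extend} gives $0<\abs{s}^2\le2$, which is impossible. This is why no
separate argument is needed to exclude larger root lattices of the same rank as $L$.
\item The proof may be started from any chain of length at most $4$ in $K$, and it
completes that chain to a chain that is a basis of $K$. Two such bases have the same
gram matrix. So $\Aut(K)$ is transitive on the chains of each length up to the rank of
$K$, and in particular on the roots.
\end{enumerate}
\end{remark}

\section{Weyl vectors for unitary reflection groups}
\label{s-weyl}

\begin{definition}
Let $\Phi_*$ be a finite set of non-zero vectors in a positive definite hermitian space,
and fix a real number $\mu_r>0$ for each $r\in\Phi_*$. If $w$ is orthogonal to no
element of $\Phi_*$, let
\begin{equation*}
\alpha(w)=\sum_{r\in\Phi_*}\mu_r\,\frac{\ip{r}{w}}{\abs{\ip{r}{w}}}\,r.
\end{equation*}
In \cite{B}, the set $\Phi_*$ contains one root for each mirror of a unitary reflection
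group, and $\mu_r=o(r)^{-2}\abs{r}^{-1}$, where $o(r)$ is the order of the group
generated by the reflections in $r$. A fixed point of $\alpha$ is then called a
{\it Weyl vector}.
\end{definition}

Basak finds a fixed point by maximizing a function on projective space and analyzing it
both on and off the mirrors. It is quicker to maximize over the phases of the
coefficients. The following is the argument that Bang \cite{Bang} used for the plank
problem, with signs replaced by complex numbers of modulus one.

\begin{theorem}
There is a vector $w$ such that $\abs{\ip{r}{w}}\ge\mu_r\abs{r}^2$ for all $r\in\Phi_*$
and $\alpha(w)=w$.
\end{theorem}

\begin{proof}
By compactness, we can choose $w=\sum_r\mu_ru_rr$ of maximal norm subject to
$\abs{u_r}=1$ for all $r$. Fix $r$ and let $v=w-\mu_ru_rr$. Then
\begin{equation*}
\abs{w}^2=\abs{v}^2+\mu_r^2\abs{r}^2+2\mu_r\operatorname{Re}\bigl(\bar u_r\ip{r}{v}\bigr).
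\end{equation*}
Maximality with respect to $u_r$ forces $\ip{r}{v}=u_r\abs{\ip{r}{v}}$. So
$\ip{r}{w}=u_r\bigl(\abs{\ip{r}{v}}+\mu_r\abs{r}^2\bigr)$. This proves the inequality
and shows that $\ip{r}{w}/\abs{\ip{r}{w}}=u_r$. Hence $\alpha(w)=w$.
\end{proof}

\appendix
\section{The real forms of the four lattices}

\begin{topic}
This appendix explains the names of the lattices and is not used above. The
{\it real form} of $E_{2k}^{\cE}$ is its underlying $\ZZ$--module with the form
$\frac23\operatorname{Re}\ip{x}{y}$. For $k\le4$ it is a positive definite integral
lattice of rank $2k$, generated by the vectors $x_i$ and $\omega x_i$, which have norm
$2$. By Witt's theorem (see \cite[chapter 4]{CS}), any positive definite integral
lattice generated by vectors of norm $2$ is an orthogonal sum of lattices $A_n$,
$D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$. These have determinants $n+1$, $4$, $3$, $2$, $1$
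respectively.

By lemma \ref{l-y}, the hermitian gram matrix of a chain of length $k=1,2,3,4$ has
determinant $d=\prod_{i\le k}\abs{y_i}^2/\abs{n_i}^2=3,6,9,9$. The real form has
determinant $d^2/3^k$. Indeed, this is clear for an orthonormal basis, and a complex
change of basis $g$ multiplies both sides by $\abs{\det g}^4$. So the real forms have
ranks $2,4,6,8$ and determinants $3,4,3,1$. The only possibilities are $A_2$, $D_4$,
$E_6$ and $E_8$.
\end{topic}

\begin{thebibliography}{9}

\bibitem{A} D. Allcock, {\it On the $Y_{555}$ complex reflection group},
J. Algebra {\bf 322} (2009), 1454--1465. Numbering as in arXiv:0802.1082.

\bibitem{Bang} T. Bang, {\it A solution of the ``plank problem''},
Proc. Amer. Math. Soc. {\bf 2} (1951), 990--993.

\bibitem{B} T. Basak, {\it On Coxeter diagrams of complex reflection groups},
Trans. Amer. Math. Soc. {\bf 364} (2012), 4909--4936. Numbering as in arXiv:0809.2427.

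\bibitem{CS} J. H. Conway and N. J. A. Sloane, {\it Sphere packings, lattices and groups},
third edition, Springer, New York, 1999.

\bibitem{H} G. Heckman, {\it The Allcock ball quotient}, arXiv:1307.1339.

\end{thebibliography}

\end{document}
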